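\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\hCW}{{\widehat{\mathcal W}}}
\newcommand{\hCS}{{\widehat{\mathcal S}}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DK}{{\mathbb K}}
\newcommand{\DV}{{\mathbb V}}
\newcommand{\bP}{{\mathbf P}}
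\newcommand{\bS}{{\mathbf S}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}

\begin{document}

\title{Sheaves on the alcoves in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiebig and Lanini defined a category $\bS$ of sheaves on the alcoves of a root system and showed, under the GKM condition, that it is stable under wall crossing. Working with the integral structure algebra, we prove this in every characteristic except characteristic $3$ in type $G_2$, where it is false. We also determine, over arbitrary coefficients, the largest category of sheaves that is stable under wall crossing. We then show that $\bS$ encodes the simple characters of the corresponding algebraic group in every good characteristic. This was known only above the Coxeter number.
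\end{abstract}

\maketitle

\section{Introduction}

In \cite{FL1} Fiebig and Lanini attach to a root system $R$ and a field $k$ a category $\bS$ of sheaves on the set of alcoves. Its objects are flabby sheaves of modules over the structure algebra $\CZ$ that satisfy a support condition, are root reflexive, and remain sheaves after flat base change. Their main result \cite[Theorem 7.9]{FL1} is that the wall crossing functors $\vartheta_s$ preserve $\bS$. It assumes the GKM condition: the characteristic $p$ of $k$ is not $2$, and no two positive coroots are proportional over $k$. In \cite{FL2} it is used to show that the projective objects of $\bS$ encode the simple characters of the simply connected group $G$ with root system $R$, provided that $p$ exceeds the Coxeter number. This article studies what happens without these restrictions on $p$.

Without the GKM condition two definitions have to be adjusted. We obtain $\CZ$ by base change from the integers, and in a subgeneric localization we invert only the coroots that are not proportional to the given one. Neither adjustment changes anything under the GKM condition. The range of the theorem of Fiebig and Lanini is then as follows (Theorem \ref{thm-S}). \emph{The wall crossing functors preserve $\bS$ for every pair $(R,p)$ other than $(G_2,3)$. For $(G_2,3)$ they do not.}

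The theorem also has a converse. We consider the category $\bW$ of all sheaves that remain sheaves under every sequence of wall crossings. Here no reflexivity is required, and the coefficient ring is subject only to the condition that the coroots are not zero divisors. We show that membership in $\bW$ is decided by finitely many sequences, and that $\bW$ consists of the quotients of sums of Bott--Samelson sheaves (Theorem \ref{thm-W}). Outside the case $(G_2,3)$, the root reflexive objects of $\bW$ are exactly the objects of $\bS$. So for root reflexive sheaves the base change condition of \cite{FL1} is necessary as well as sufficient.

Now let $k$ be algebraically closed and let $p$ be a good prime. This allows every $p$ in type $A$, $p\ge3$ in types $B$, $C$, $D$, $p\ge5$ in types $G_2$, $F_4$, $E_6$, $E_7$, and $p\ge7$ in type $E_8$. We prove that \emph{all composition multiplicities of baby Verma modules are given by ranks of layers of indecomposable projective objects of $\bS$} (Theorem \ref{thm-char}). These multiplicities determine the simple characters of $G$. Below the Coxeter number there are no regular weights, so the route through the results of Andersen, Jantzen and Soergel \cite{AJS} taken in \cite{FL2} is not available. Instead we let the $p$-th powers of the negative simple root vectors act freely and take Whittaker coinvariants. This yields a direct passage from representations to $\bS$, of the kind asked for in the introduction of \cite{FL1}.

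The closest later work is that of Abe. In \cite{A1} he lets the Hecke category act on a category of bimodules with standard filtrations modelled on \cite{FL0}. He assumes the GKM condition, inverts $2$ and the torsion primes, and works with the principal block for $p$ above the Coxeter number. In \cite{A2} he treats Braden--MacPherson sheaves on the alcoves in mixed characteristic, again away from $2$ and the torsion primes. Our description of presheaves by submodules indexed by closed sets is close to the one in \cite{A1}. The Whittaker functor is a modular version of Backelin's form \cite{Ba} of Soergel's functor, and regular $p$-characters are used for a related purpose in \cite{BR}. The lifting argument in our last proof adapts Fiebig's proof that Braden--MacPherson sheaves are projective \cite{F}. Simple characters can also be computed, for all $p$, by an algorithm starting from tilting characters \cite{RW,So}. We do not use this.

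We do not know whether Theorem \ref{thm-char} holds for bad primes. The results on wall crossing do cover those primes.

\section{Alcove geometry}

This section collects the facts on alcoves that we need. The partial orders are those of \cite{FL1}, indexed by root subsystems instead of rings.

\subsection{Roots and alcoves}
Let $R\subset V$ be a reduced irreducible root system with positive roots $R^+$, weight lattice $X$, coweight lattice $X^\vee$ and Weyl group $\CW$. We write $\gamma\ge0$ for $\gamma\in\DZ_{\ge0}R^+$. Let $s_{\alpha,n}$ be the reflection at the hyperplane $\alpha^\vee=n$, and let $\CA$ be the set of alcoves of these hyperplanes. The group $\hCW=\CW\ltimes\DZ R$ acts simply transitively on $\CA$. The set $\hCS$ of reflections at the walls of the fundamental alcove $C$ acts on the right by $(wC)s=wsC$. Let $\pi\colon\CA\to\CV=\CA/\DZ R$ be the orbit map.

For fixed $s\in\hCS$ and $A\in\CA$, let $\alpha_A$ be the root such that $\alpha_A^\vee$ is constant on the common wall of $A$ and $As$ and is larger on $A$ than on $As$. It depends only on $x=\pi(A)$. We have $\alpha_{wx}=w\alpha_x$, $\alpha_{xs}=-\alpha_x$ and $xs=s_{\alpha_x}x$.

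\subsection{Partial orders}
A \emph{subsystem} is a subset $\Phi\subset R$ with $s_\alpha\Phi=\Phi$ for all $\alpha\in\Phi$. The order $\preceq_\Phi$ is generated by the \emph{elementary relations} $A\prec A+\beta$ for $\beta\in R^+$, and $A\prec s_{\alpha,n}A$ for $\alpha\in\Phi\cap R^+$ with $\alpha^\vee<n$ on $A$. We write $\preceq$ for $\preceq_R$. The elementary relations show that
\begin{equation}\label{eq-cone}
A\preceq wA\text{ and }v\in\overline A\quad\Longrightarrow\quad wv-v\in\DR_{\ge0}R^+.
\end{equation}
A subset of $\CA$ is \emph{$\Phi$-closed} if it is upward closed for $\preceq_\Phi$, and \emph{stable} if it is $\emptyset$-closed. By \eqref{eq-cone}, a stable subset of an orbit $x$ is the intersection of $x$ with its $R$-closure. We put $I^\sharp=I\cup Is$ and $I^\flat=I\cap Is$.

\begin{lemma}[{cf.\ \cite[Section 6]{FL1}}]\label{lem-order}
Fix $s$ and $\Phi$, and let $\Omega=\{A\mid\alpha_A\in\Phi\}$.
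\begin{enumerate}
\item If $I$ is $\Phi$-closed, then so are $I^\sharp$ and $I^\flat$.
\item Both $\Omega$ and $\CA\setminus\Omega$ are $s$-invariant and $\Phi$-closed. For $A\in\Omega$ the alcoves $A$ and $As$ are $\preceq_\Phi$-comparable. On $\CA\setminus\Omega$ the map $A\mapsto As$ preserves $\preceq_\Phi$.
\item On $\Phi$-closed subsets of $\Omega$, the operations $\sharp$ and $\flat$ commute with unions and intersections.
\item If $A\prec As$, then $\{\succeq A\}=\{\succeq As\}^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A\prec B$ is elementary and $B\ne As$, then $As\prec Bs$ is elementary. Indeed, the two actions commute, and only one hyperplane separates $A$ from $As$. This gives (1) and the last claim of (2). The rest of (2) follows from the properties of $\alpha_x$. For $\Phi$-closed $I\subset\Omega$, a pair $\{A,As\}$ lies in $I^\sharp$ exactly if its larger member lies in $I$, and in $I^\flat$ exactly if its smaller member does. This gives (3). For (4), note that $\{\succeq A\}^\flat$ and $\{\succeq As\}^\sharp$ are $R$-closed and contain $A$.
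\end{proof}

\subsection{The alcoves around a point}
For $v\in V$ let $\CK_v$ be the set of alcoves with $v$ in their closure, and let $R_v=\{\alpha\mid\lgl v,\alpha^\vee\rgl\in\DZ\}$. The map $\pi$ is injective on $\CK_v$, and $\pi(\CK_v)$ is an orbit of the Weyl group of $R_v$. Also, $\CK_v$ is an orbit of the group generated by a subset $J\subset\hCS$, the \emph{type} of $v$, acting on the right. It has a smallest element $A_v$ and a largest element. For every $A\in\CK_v$ other than the largest there is $s\in J$ with $A\prec As$.

Let $\mu\in X$. Then $\CK_\mu\to\CV$ is bijective and $A_\mu=\mu-C$. Denote by $v(A)$ the unique point of $\overline A\cap(\mu+\DZ R)$. By \eqref{eq-cone},
\begin{equation}\label{eq-special}
\{\succeq A_\mu\}=\{A\mid v(A)\ge\mu\}=\bigcup_{\gamma\ge0}(\CK_\mu+\gamma).
\end{equation}
Put $N_R=\sum_{\alpha\in R^+}(\operatorname{ht}\alpha^\vee-1)$.

\begin{lemma}\label{lem-gallery}
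For each alcove $A$ there are $\mu\in X$ and $s_1,\dots,s_n\in\hCS$ with $n\le N_R$ and $A\prec As_1\prec\dots\prec As_1\cdots s_n=A_\mu$.
\end{lemma}
\begin{proof}
Choose $\mu$ so that the simple coroots take values in $(-1,0)$ on $A-\mu$. A positive coroot $\alpha^\vee$ then takes values in $(-\operatorname{ht}\alpha^\vee,0)$ on $A-\mu$, and in $(-1,0)$ on $A_\mu-\mu$. So any minimal gallery from $A$ to $A_\mu$ will do.
\end{proof}

\section{The structure algebra over the integers}

Let $S=\Sym_\DZ(\DZ R^\vee)$. The positive coroots are pairwise non-associate prime elements of $S$. This serves as a substitute for the GKM condition. We define the structure algebra over $S$ and pass to other rings by base change.

\subsection{A triangular basis}
For $v\in V$ put
$$
\CZ_S(v)=\{z\colon\pi(\CK_v)\to S\mid z_x\equiv z_{s_\alpha x}\bmod\alpha^\vee\text{ for all $x$ and all }\alpha\in R_v\}.
$$
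For $v\in X$ this does not depend on $v$, and we call it $\CZ_S$. For $s\in\hCS$ define $(\eta z)_x=z_{xs}$, and define $c\in\CZ_S$ by $c_x=\alpha_x^\vee$. The following is well known, cf.\ \cite{KK}.

\begin{lemma}\label{lem-basis}
\begin{enumerate}
\item We have $z-\eta z\in c\CZ_S$ for all $z\in\CZ_S$, and there is $\zeta\in\CZ_S$ with $\zeta-\eta\zeta=c$.
\item $\CZ_S(v)$ has a homogeneous $S$-basis $(\xi_A)_{A\in\CK_v}$ such that $\xi_A$ vanishes at $\pi(B)$, for $B\in\CK_v$, unless $B\succeq A$. Its value at $\pi(A)$ is the product $d_A$ of the positive coroots of those hyperplanes through $v$ that have $A$ on their positive side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $(z-\eta z)/c$ has values in $S$ and is $\eta$-invariant. It satisfies the congruence at $x$ for $\alpha\ne\pm\alpha_x$ because $c_x$ is prime to $\alpha^\vee$. Fix $x_0\in\CV$ and $\omega\in X^\vee$ with $\lgl\alpha_{x_0},\omega\rgl=1$, and put $\zeta_{wx_0}=w\omega-\omega$.

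(2) For the largest alcove the stated conditions define $\xi_A$. If $A\prec As$ with $s\in J$, put $\xi_A=(\xi_{As}-\eta\xi_{As})/c$. This lies in $\CZ_S(v)$ as in (1), and it has the required values by Lemma \ref{lem-order}(4). If $A$ is minimal among the alcoves at which some $z\in\CZ_S(v)$ is non-zero, then $d_A$ divides $z_{\pi(A)}$. Hence the $\xi_A$ span.
\end{proof}

\subsection{Base rings}
In this article a \emph{base ring} is any commutative $S$-algebra $T$ in which no coroot is a zero divisor. This includes the base rings of \cite{FL1}. Gradings on $T$ play no role and are ignored. For a subsystem $\Phi$ put $T^\Phi=T[(\beta^\vee)^{-1}\mid\beta\notin\Phi]$. Let $R_T$ be the smallest subsystem containing all $\alpha$ for which $\alpha^\vee$ is not invertible in $T$.

We set $\CZ_T=\CZ_S\otimes_ST$. By Lemma \ref{lem-basis} it embeds in $\prod_{x\in\CV}T$, and $\CZ_{T^\emptyset}=\bigoplus_xT^\emptyset e_x$ with orthogonal idempotents $e_x$. Under the GKM condition the spanning argument above works over $k$, so $\CZ_T$ is then the structure algebra of \cite{FL1}. Note that $\CZ_{S^\Phi}$ is defined by the congruences for $\alpha\in\Phi$ alone.

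\subsection{Invariants}
Let $v\in V$ have type $J$, and let $\CZ_S^J\subset\CZ_S$ be the subalgebra of functions invariant under the right action of $J$. The next lemma is a form of the Leray--Hirsch theorem. It is needed only in Section \ref{sec-rep}.

\begin{lemma}\label{lem-LH}
Suppose that $R_v=R\cap\DQ R_v$. Then $\CZ_S$ has a $\CZ_S^J$-basis $z_1,\dots,z_m$ that restricts to an $S$-basis of $\CZ_S(u)$ for every $u\in\hCW v$.
\end{lemma}
\begin{proof}
Identify $\CV$ with $\CW$ by means of a base point in $\pi(\CK_v)$. The resulting algebra of functions on $\CW$ depends neither on the base point nor on $R^+$. Apply Lemma \ref{lem-basis}(2) at the origin, for a positive system in which $R_v$ is spanned by simple roots. For $w$ in the Weyl group of $R_v$, the product $d_{wA_0}$ involves only coroots of $R_v$. So the spanning argument shows that $\CZ_S\to\CZ_S(v)$ is surjective. Let $z_1,\dots,z_m$ be homogeneous lifts of the basis of $\CZ_S(v)$.

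For $u\in\hCW v$ let $\delta(u)=\det(z_{i,x})_{i,\,x\in\pi(\CK_u)}$ and
$$
d(u)=\prod_{A\in\CK_u}d_A=\prod_{\alpha\in R_u\cap R^+}(\alpha^\vee)^{m/2}.
$$
Up to sign, $\delta(u)/d(u)$ is the determinant of the matrix expressing the $z_i$ in the basis of $\CZ_S(u)$. It has degree zero, so it is an integer, and it depends only on $u+\DZ R$. If $\alpha\in R_u$, then $s_\alpha u\in u+\DZ R$. Otherwise $\delta(s_\alpha u)\equiv\pm\delta(u)$ and $d(s_\alpha u)\equiv\pm d(u)\not\equiv0$ modulo $\alpha^\vee$. So the integer is $\pm1$ for all $u$.

Hence each $z\in\CZ_S$ is uniquely a sum $\sum a_iz_i$ with $J$-invariant functions $a_i\colon\CV\to S$. For $\alpha\notin R_u$ and all $x\in\pi(\CK_u)$ we have $\sum_i(a_{i,x}-a_{i,s_\alpha x})z_{i,x}\equiv0$ modulo $\alpha^\vee$. As $\delta(u)$ is prime to $\alpha^\vee$, the $a_i$ lie in $\CZ_S^J$.
\end{proof}

\section{Sheaves on the alcoves}

We describe the presheaves of \cite{FL1} by their global sections, in a way that does not refer to a particular topology. We then show that membership in $\bS$ can be tested on the subgeneric localizations.

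\subsection{Filtered modules}
Fix a base ring $T$. A $T$-module $M$ is \emph{root torsion free} if it embeds in $M^\emptyset=M\otimes_TT^\emptyset$.

\begin{definition}
A \emph{filtered module} is a root torsion free $\CZ_T$-module $M$ with $T^\emptyset$-submodules $M_I^\emptyset\subset M^\emptyset$ for all stable $I\subset\CA$, such that
\begin{enumerate}
\item $M_I^\emptyset$ increases with $I$, is $0$ for $I=\emptyset$ and is $M^\emptyset$ for $I=\CA$;
\item $M_I^\emptyset=\bigoplus_xM^\emptyset_{I\cap x}$ and $M^\emptyset_{I\cap x}\subset e_xM^\emptyset$;
\item $M_I^\emptyset$ depends only on $I\cap F$ for some finite set $F$, called a \emph{support}.
\end{enumerate}
We put $M_I=M\cap M_I^\emptyset$. Morphisms are $\CZ_T$-linear maps respecting these submodules.
\end{definition}

We call $M$ a \emph{$\Phi$-sheaf} if
\begin{equation}\label{eq-sheaf}
M_{I\cap I'}=M_I\cap M_{I'}\quad\text{and}\quad M_{I\cup I'}=M_I+M_{I'}
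\end{equation}
for all $\Phi$-closed $I,I'$. We call it \emph{separated} if the first identity holds for all stable sets. The words \emph{closed} and \emph{sheaf} without a prefix refer to $\Phi=R_T$. Every $\Phi$-sheaf is an $R$-sheaf. If $M$ is an $R$-sheaf, then localizing and applying $e_x$ shows that $M^\emptyset$ is an $\emptyset$-sheaf, so $M$ is separated.

The category $\bP_T$ of \cite{FL1} consists of the flabby, finitary, root torsion free presheaves that satisfy the support condition. The open sets are the complements of the closed sets. The stalk $M^x$ in the support condition is the image of $M$ in $e_xM^\emptyset$, as in \cite[Section 4.3]{FL1}.

\begin{lemma}
Sending $M$ to the presheaf $\CJ\mapsto M/M_{\CA\setminus\CJ}$ is an equivalence from filtered modules to $\bP_T$. The two notions of sheaf agree.
\end{lemma}
\begin{proof}
A flabby root torsion free presheaf is given by its global sections $M$ and the kernels $M_I=M\cap M_I^\emptyset$ of restriction, for $I$ closed. The support condition says that $e_xM_I^\emptyset$ depends only on $I\cap x$. So the family extends uniquely to stable sets, subject to (2).

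The presheaf is finitary if $M_\CA=M$ and $M_I$, for closed $I$, depends only on the intersection of $I$ with a finite set. This follows from (1) and (3), and it implies (3). Indeed, let $I\subset x$ be stable. The largest closed set meeting $x$ in $I$ contains an alcove $B$ exactly if $I$ contains the minimal elements of $x\cap\{\succeq_{R_T}B\}$. By \eqref{eq-cone} and Dickson's lemma there are finitely many of these.

Finally, \eqref{eq-sheaf} is the sheaf axiom for covers by two sets. Finite covers follow by induction, and arbitrary covers reduce to finite ones by (3).
\end{proof}

For a flat $T$-algebra $T'$, the module $M\otimes_TT'$ is filtered by the $M_I\otimes_TT'$. By \cite[Proposition 5.8]{FL1} this is the base change $M\boxtimes_TT'$. It takes $\Phi$-sheaves to $\Phi$-sheaves.

\subsection{Flags and quotients}
A \emph{flag} for $M$ is an enumeration $A_1,\dots,A_n$ of a support such that $A_i\succ A_j$ implies $i<j$. Let $I_j$ be the $R$-closure of $\{A_1,\dots,A_j\}$, and put $M_{(j)}=M_{I_j}$. The modules $M_{(j)}/M_{(j-1)}$ are the \emph{layers}. If $M$ is an $R$-sheaf, then the layer at $A=A_j$ is $M_{[A]}=M_{\{\succeq A\}}/M_{\{\succ A\}}$, whatever the flag. If $M$ is separated and $I$ is stable, then
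\begin{equation}\label{eq-drop}
A_j\notin I\quad\Longrightarrow\quad M_I\cap M_{(j)}\subset M_{(j-1)}.
\end{equation}
A morphism $f\colon P\to M$ is a \emph{quotient map} if $f(P_I)=M_I$ for all $R$-closed $I$.

\begin{lemma}\label{lem-quot}
Let $f\colon P\to M$ be a quotient map, with $P$ a $\Phi$-sheaf and $M$ separated. Then $f(P_I)=M_I$ for all $\Phi$-closed $I$, and $M$ is a $\Phi$-sheaf.
\end{lemma}
\begin{proof}
Take a common flag. We show $M_I\cap M_{(j)}\subset f(P_I)$ by induction on $j$. If $A_j\notin I$, use \eqref{eq-drop}. Otherwise $P_{(j)}=P_{(j-1)}+P_{I\cap I_j}$, so $M_{(j)}\subset M_{(j-1)}+f(P_I)$. The second claim follows from the first.
\end{proof}

\subsection{The category $\bS$}\label{subsec-S}
Let $k$ be a field and let $Y$ be a lattice with $\DZ R^\vee\subset Y\subset X^\vee$ such that no coroot vanishes in $Y_k=Y\otimes k$. In \cite{FL1} one has $Y=X^\vee$. The choice $Y=\DZ R^\vee$ is possible for every $k$, and with this choice we also allow $k=\DZ$. Let $T$ be a base ring that is an algebra over $\Sym(Y_k)$. Define the subsystems
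$$
\Psi_\alpha=\{\beta\in R\mid\beta^\vee\in k\alpha^\vee\}
$$
and put $T^\alpha=T^{\Psi_\alpha}$. Then $R_{T^\alpha}$ is $\Psi_\alpha$ or empty.

A root torsion free module $N$ is \emph{root reflexive} if $N=\bigcap_\alpha N\otimes_TT^\alpha$ in $N^\emptyset$. This property passes to flat base changes, to extensions, and to kernels of maps into root torsion free modules. A filtered module $M$ is called root reflexive if $M/M_I$ is so for all closed $I$.

\begin{definition}
The category $\bS_T$ consists of the root reflexive filtered modules $M$ such that $M\otimes_TT'$ is a sheaf for every flat $T$-algebra $T'$.
\end{definition}

\begin{proposition}\label{prop-glue}
A filtered module $M$ lies in $\bS_T$ if and only if all $M\otimes_TT^\alpha$ are sheaves and the layers of some flag are root reflexive.
\end{proposition}
\begin{proof}
The conditions are necessary, since a layer is the kernel of $M/M_{(j-1)}\to M/M_{(j)}$. Suppose that they hold. Then $M^\emptyset$ is an $\emptyset$-sheaf. So $M$ is separated, and the conditions are preserved by flat base change. It therefore suffices to show that $M$ is a root reflexive sheaf.

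Let $I$ be closed and put $N_j=M_{(j)}/(M_{(j)}\cap M_I)$. We show by induction that $N_j$ is root reflexive. If $A_j\notin I$, then $N_j$ is an extension of the $j$-th layer by $N_{j-1}$, by \eqref{eq-drop}. If $A_j\in I$, then the inclusion $N_{j-1}\subset N_j$ becomes an equality over each $T^\alpha$. As $N_j$ is root torsion free and $N_{j-1}$ is root reflexive, $N_j=N_{j-1}$. In particular $M/M_I=N_n$ is root reflexive.

The second case, applied to $\{\succeq_{R_T}A_j\}$, gives $M_{(j)}=M_{(j-1)}+M_{\{\succeq_{R_T}A_j\}}$. With \eqref{eq-drop} and induction on $j$ we obtain $M_I=\sum_{A\in I}M_{\{\succeq_{R_T}A\}}$ for all closed $I$. So $M$ is a sheaf.
\end{proof}

\begin{remark}
In the setting of \cite{FL1} our $\bS_T$ is the category defined there. The base changes are root reflexive by the proposition. The smaller class of test rings used in \cite{FL1} contains the localizations of $T$ at prime ideals, and these detect whether $M\otimes_TT^\alpha$ is a sheaf.
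\end{remark}

\section{Wall crossing functors}

We first give a criterion for $\vartheta_sM$ to be a sheaf. It shows that $\bS$ is stable over the integers, and this provides enough sheaves over every base ring to describe the largest stable category. At the end of the section we return to fields.

\subsection{An explicit description}
Fix a base ring $T$ and $s\in\hCS$. For a filtered module $M$ put
$$
\vartheta_sM=\{(m,m')\in M\oplus M\mid m-m'\in cM\},\qquad(\vartheta_sM)_I^\emptyset=M_I^\emptyset\oplus M_{Is}^\emptyset,
$$
with the action $z(m,m')=(zm,\eta(z)m')$. This functor commutes with flat base change and preserves separatedness.

By Lemma \ref{lem-basis}(1), the elements $1,\zeta$ form a basis of $\CZ_T$ over the algebra $\CZ_T^s$ of $\eta$-invariants. For $s$-invariant $I$, the map $z\otimes m\mapsto(zm,\eta(z)m)$ therefore identifies $\CZ_T\otimes_{\CZ_T^s}M_I$ with $(\vartheta_sM)_I$. By the characterization in \cite[Theorem 7.1]{FL1}, $\vartheta_s$ is the wall crossing functor of Fiebig and Lanini whenever the latter is defined.

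Put $\partial(m,m')=c^{-1}(m-m')$. For separated $M$ and stable $I$ the diagonal map gives an exact sequence
\begin{equation}\label{eq-seq}
0\to M_{I^\flat}\to(\vartheta_sM)_I\xrightarrow{\ \partial\ }M_{I^\sharp}.
\end{equation}
We call $I$ \emph{liftable} for $M$ and $s$ if the last map is surjective.

\begin{lemma}\label{lem-adj}
There is a natural bijection $\Hom(P,\vartheta_sM)\to\Hom(\vartheta_sP,M)$, $g\mapsto g^\vee$, with $g^\vee(u,u)=\partial g(u)$.
\end{lemma}
\begin{proof}
Write $g=(g_1,g_2)$. Then $g_1$ is a morphism, while $g_2(zu)=\eta(z)g_2(u)$ and $g_2(P_I)\subset M_{Is}$. Hence $g^\vee(u,u')=c^{-1}(g_1(u)-g_2(u'))$ is a morphism. The inverse sends $h$ to the map $u\mapsto(h(cu,0),h(0,cu))$, whose two entries differ by $c\,h(u,u)$.
\end{proof}

\subsection{A criterion for the sheaf property}
Let $M$ be separated, with an $s$-invariant support $F$.

\begin{lemma}\label{lem-z}
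Let $I$ be stable. Suppose that there is $z\in\CZ_T$ with $z_x=c_x$ and $z_{xs}=0$ for all orbits $x$ meeting $F\cap(I\setminus Is)$. Then $I$ is liftable.
\end{lemma}
\begin{proof}
Let $n\in M_{I^\sharp}$. Checking on each orbit gives $zn\in M_I$ and $(z-c)n\in M_{Is}$. So $(zn,(z-c)n)$ is a preimage of $n$.
\end{proof}

Enumerate the alcoves $B\in F$ with $B\prec Bs$ so that $B_i\succ B_j$ implies $i<j$. By Lemma \ref{lem-order}(4), $B_1s,B_1,B_2s,B_2,\dots$ is a flag, and $I_{2j}=I_{2j-1}^\sharp$. We call it a \emph{paired flag}.

\begin{lemma}\label{lem-paired}
For a paired flag all $I_j$ are liftable. The layers of $\vartheta_sM$ at $B_js$ and at $B_j$ are both isomorphic to $M_{(2j)}/M_{(2j-2)}$ as $T$-modules.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-z} with $z=0$ for $I_{2j}$, and with $z=\zeta-\zeta_{\pi(B_j)}$ for $I_{2j-1}$. Then compare the short exact sequences \eqref{eq-seq} for $I_{2j-2}$, $I_{2j-1}$ and $I_{2j}$.
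\end{proof}

\begin{proposition}\label{prop-crit}
Let $M$ be a $\Phi$-sheaf with $M=M_\Omega$, where $\Omega$ is as in Lemma \ref{lem-order}. Then $\vartheta_sM$ is a $\Phi$-sheaf if and only if every $\Phi$-closed $I\subset\Omega$ is liftable.
\end{proposition}
For $\Phi=R$ we have $\Omega=\CA$, so this applies to every $R$-sheaf.
\begin{proof}
Suppose that these sets are liftable. By Lemma \ref{lem-order}, both outer terms of \eqref{eq-seq} turn unions into sums. Hence so does the middle term.

Conversely, let $\vartheta_sM$ be a $\Phi$-sheaf and take a paired flag. We show by induction on $j$ that each $n\in M_{I^\sharp}\cap M_{(2j)}$ lies in $\partial(\vartheta_sM)_I$. If $B_j\notin I^\sharp$, then $n\in M_{(2j-2)}$. Otherwise $B_js\in I$. By Lemma \ref{lem-paired}, $n=\partial u$ with
$$
u\in(\vartheta_sM)_{(2j-1)}\subset(\vartheta_sM)_{(2j-2)}+(\vartheta_sM)_I.
$$
So modulo $\partial(\vartheta_sM)_I$ we may again assume that $n\in M_{(2j-2)}$.
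\end{proof}

Call a subsystem \emph{orthogonal} if its positive roots are pairwise orthogonal.

\begin{lemma}\label{lem-orth}
If $R_T$ is orthogonal, then $\vartheta_s$ takes sheaves to sheaves.
\end{lemma}
\begin{proof}
Let $\Phi=R_T$ and let $e$ be the characteristic function of $\pi(\Omega)$. Put $z_x=c_x$ if $\alpha_x\in\Phi\cap R^+$, and $z_x=0$ otherwise. The functions $e$, $(1-e)c^{-1}$ and $z$ lie in $\CZ_{S^\Phi}$. For $z$ this is because $s_\beta\alpha_x=\alpha_x$ whenever $\beta,\alpha_x\in\Phi$ and $\beta\ne\pm\alpha_x$.

A sheaf $M$ splits as $eM\oplus M'$. For $eM$ apply Lemma \ref{lem-z} and Proposition \ref{prop-crit}. On $M'$ the element $c$ is invertible, so $(\vartheta_sM')_I=M'_I\oplus M'_{Is}$. This is a sheaf by Lemma \ref{lem-order}(2).
\end{proof}

\begin{lemma}\label{lem-step}
In the setting of Section \ref{subsec-S}, let $M\in\bS_T$. If all $\vartheta_s(M\otimes_TT^\alpha)$ are sheaves, then $\vartheta_sM\in\bS_T$. This is the case if all $\Psi_\alpha$ are orthogonal.
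\end{lemma}
\begin{proof}
The layers in Lemma \ref{lem-paired} are root reflexive. Now use Proposition \ref{prop-glue} and Lemma \ref{lem-orth}.
\end{proof}

\subsection{Bott--Samelson sheaves}
Let $T$ be any base ring. For $\mu\in X$ let $\CQ_\mu$ be the module $\CZ_T$, filtered by $(\CQ_\mu)_I^\emptyset=\bigoplus_{A\in I\cap\CK_\mu}T^\emptyset e_{\pi(A)}$. By \eqref{eq-special}, evaluation at $1$ gives
\begin{equation}\label{eq-hom}
\Hom(\CQ_\mu,M)=M_{\{\succeq A_\mu\}}.
\end{equation}
The objects $\CB=\vartheta_{s_1}\cdots\vartheta_{s_n}\CQ_\mu$ are the \emph{Bott--Samelson sheaves}. By construction $\CB\subset T^E$ for a finite set $E$ of coordinates labelled by alcoves, and $\CB_I^\emptyset$ is spanned by the coordinates with label in $I$.

\begin{proposition}\label{prop-BS}
Over every base ring, $\CB$ is a sheaf with free layers.
\end{proposition}
\begin{proof}
Put $\Phi=R_T$. We first work over $S^\Phi$, with $k=\DZ$, where free modules are root reflexive. The layers of $\CQ_\mu$ are free by Lemma \ref{lem-basis}. Each subgeneric localization of $\CQ_\mu$ is a direct sum of objects supported on one alcove or on two comparable alcoves, so it is a sheaf. By Proposition \ref{prop-glue} and Lemmas \ref{lem-step} and \ref{lem-paired}, $\CB$ lies in $\bS_{S^\Phi}$ and has free layers.

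For each $A$ lift a basis of $\CB_{[A]}$ to $\CB_{\{\succeq_\Phi A\}}$, and give the lifts the label $A$. We obtain a basis of $\CB$. By \eqref{eq-drop}, for $\Phi$-closed $I$ the elements with label in $I$ span $\CB_I$.

Since $\vartheta_sM$ is spanned by the elements $(m,m)$ and $(cm,0)$, the corresponding object $\CB_T$ over $T$ is spanned by the image of $\CB$ in $T^E$. The image of our basis is a basis of $(T^\emptyset)^E$, and the elements with label in $I$ span $(\CB_T)^\emptyset_I$. Hence they form a basis of $(\CB_T)_I$, and the claim follows.
\end{proof}

For each alcove $A$ fix a gallery as in Lemma \ref{lem-gallery} and put $\CB_A=\vartheta_{s_1}\cdots\vartheta_{s_n}\CQ_\mu$. By Lemma \ref{lem-order}(4) and induction, all labels of its coordinates are $\succeq A$, and exactly one equals $A$. Let $b_A\in\CB_A$ be the element with all coordinates equal to $1$.

\subsection{The largest stable category}

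\begin{theorem}\label{thm-W}
Let $T$ be any base ring. For a filtered module $M$ the following are equivalent.
\begin{enumerate}
\item $\vartheta_{s_n}\cdots\vartheta_{s_1}M$ is a sheaf for all $n\ge0$ and all $s_1,\dots,s_n\in\hCS$.
\item These objects are $R$-sheaves for $0\le n\le N_R$.
\item $M$ is an $R$-sheaf, and for all $A$ each element of $M_{\{\succeq A\}}$ is the image of $b_A$ under a morphism $\CB_A\to M$.
\item $M$ is separated, and there is a quotient map $P\to M$ with $P$ a direct sum of copies of finitely many Bott--Samelson sheaves.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and consider the gallery chosen for $A$. By Proposition \ref{prop-crit} and Lemma \ref{lem-order}(4), the composition of $n$ maps $\partial$,
\begin{equation}\label{eq-comp}
(\vartheta_{s_n}\cdots\vartheta_{s_1}M)_{\{\succeq A_\mu\}}\to M_{\{\succeq A\}},
\end{equation}
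is surjective. By \eqref{eq-hom} and Lemma \ref{lem-adj} its source is $\Hom(\CB_A,M)$, and the map is evaluation at $b_A$. This gives (3). Condition (3) implies (4), since $M_I=\sum_{A\in I\cap F}M_{\{\succeq A\}}$ for $R$-closed $I$.

Assume (4). Then $M$ is a sheaf by Proposition \ref{prop-BS} and Lemma \ref{lem-quot}. By Propositions \ref{prop-BS} and \ref{prop-crit}, every $R$-closed set is liftable for $P$. Comparing the sequences \eqref{eq-seq} for $P$ and $M$ shows that $\vartheta_sP\to\vartheta_sM$ is a quotient map. So $\vartheta_sM$ satisfies (4) again, and (1) follows.
\end{proof}

We denote the category of these objects by $\bW_T$. By (2) it is preserved by flat base change. The last step of the proof also shows that $\vartheta_s$ preserves quotient maps between objects of $\bW_T$. So by \eqref{eq-hom} and Lemma \ref{lem-adj} the Bott--Samelson sheaves are \emph{projective} in $\bW_T$, that is, morphisms out of them lift along quotient maps.

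\begin{lemma}\label{lem-A2}
If $R$ has type $A_2$, then every sheaf lies in $\bW_T$.
\end{lemma}
\begin{proof}
Let $M$ be a sheaf. We must show that \eqref{eq-comp} is surjective. As $N_R=1$, this means that $\{\succeq A_\mu\}$ is liftable, where $s$ corresponds to the wall of $A_\mu$ opposite to $\mu$.

Let $\beta_1=\epsilon_1-\epsilon_2$ and $\beta_2=\epsilon_2-\epsilon_3$ be the simple roots, and identify roots with coroots. By \eqref{eq-special}, $\{\succeq A_\mu\}=K_1\cap K_2$, where $K_i$ is the $R$-closed set of all $A$ for which $\beta_i$ has a non-negative coefficient in $v(A)-\mu$. Since $v(A)-v(As)=\alpha_A$, we have $\alpha_A\in\{\beta_i,\beta_1+\beta_2\}$ for $A\in K_i\setminus K_is$. Write $\alpha_x=\epsilon_{a(x)}-\epsilon_{b(x)}$. Lemma \ref{lem-z} applies to $K_1$ with $z_x=\epsilon_1-\epsilon_{b(x)}$, and to $K_2$ with $z_x=\epsilon_{a(x)}-\epsilon_3$.

So $n\in M_{(K_1\cap K_2)^\sharp}$ has preimages $u_i\in(\vartheta_sM)_{K_i}$. By \eqref{eq-seq}, $u_1-u_2$ comes from $M_{(K_1\cup K_2)^\flat}=M_{K_1^\flat}+M_{K_2^\flat}$. We may therefore modify the $u_i$ so that they agree, and then they lie in $(\vartheta_sM)_{K_1\cap K_2}$.
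\end{proof}

\subsection{Wall crossing and the category $\bS$}
Now let $k$ be a field of characteristic $p\ge0$, and let $Y$ and $T$ be as in Section \ref{subsec-S}.

\begin{lemma}\label{lem-class}
All $\Psi_\alpha$ are orthogonal unless $p=3$ and $R$ has type $A_2$ or $G_2$.
\end{lemma}
\begin{proof}
Suppose that $\beta^\vee=t\alpha^\vee$ in $Y_k$ with $\beta\ne\pm\alpha$. Then $\lgl\alpha,\beta^\vee\rgl=2t$ and $\lgl\beta,\alpha^\vee\rgl=2t^{-1}$ in $k$. The product of these integers lies in $\{0,1,2,3\}$ and equals $4$ in $k$, so $p\in\{2,3\}$. If $p=2$, both integers are even and hence zero.

If $p=3$, we may assume that both are $-1$. Then $\alpha$, $\beta$ and $-\alpha-\beta$ are roots of equal length whose coroots agree in $Y_k$. If the rank is at least $3$, some root $\gamma$ neither lies in their plane nor is orthogonal to it. The values of $\gamma$ on the three coroots have sum zero, and the non-zero ones have a common absolute value $a\in\{1,2\}$. So they are $a,-a,0$. This is impossible, as they are congruent modulo $3$.
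\end{proof}

\begin{theorem}\label{thm-S}
\begin{enumerate}
\item Suppose that $(R,p)\ne(G_2,3)$. Then every $\vartheta_s$ preserves $\bS_T$, and $\bS_T$ consists exactly of the root reflexive objects of $\bW_T$.
\item Suppose that $(R,p)=(G_2,3)$. The root reflexive objects of $\bW_T$ form a subcategory of $\bS_T$ that is preserved by every $\vartheta_s$. However, for $T=\Sym(Y_k)$ there are $M\in\bS_T$ and $s\in\hCS$ such that $\vartheta_sM$ is not a sheaf.
\end{enumerate}
\end{theorem}
\begin{proof}
Since flat base change preserves $\bW$, the root reflexive objects of $\bW_T$ always lie in $\bS_T$. By Lemma \ref{lem-step} they are preserved by $\vartheta_s$. If $(R,p)\ne(G_2,3)$, then Lemmas \ref{lem-class}, \ref{lem-A2} and \ref{lem-step} show that $\bS_T$ is preserved, so $\bS_T\subset\bW_T$. It remains to give the example.

Let $a$ be the short and $b$ the long simple root of $G_2$. The short positive roots are $\beta_1=a$, $\beta_2=a+b$ and $\beta_0=\beta_1+\beta_2$. Their coroots satisfy $\beta_2^\vee=\beta_1^\vee+3b^\vee$ and $\beta_0^\vee=\beta_1^\vee+\beta_2^\vee$. So in $T$ we have $\beta_1^\vee=\beta_2^\vee=-\beta_0^\vee=:t$, and $\Psi=\Psi_a$ is the set of short roots. Let $A=-C$ and $x=\pi(A)$, and let $s$ correspond to the wall of $A$ opposite to $0$. Then $\alpha_A=\beta_0$. Put
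$$
B_0=As,\qquad B_1=s_{\beta_1}A,\qquad B_2=s_{\beta_2}A,\qquad B_3=A+\beta_2.
$$
For $i=1,2$ we have $B_0\prec_\Psi A\prec_\Psi B_i\prec_\Psi A+\beta_i\preceq_\Psi B_3$. Define
$$
M=\left\{(m_0,m_1,m_2,m_3)\in T^4\;\middle|\;
\begin{matrix}m_0\equiv m_1\equiv m_2\bmod t,\\ m_0+m_1+m_2\equiv tm_3\bmod t^2\end{matrix}\right\},
$$
with the $i$-th coordinate labelled by $B_i$.

We check that $z\in\CZ_S$ preserves $M$. Write $z_{s_{\beta_i}x}=z_x+\beta_i^\vee r_i$ for $i=0,1,2$. Let
$$
y=s_{\beta_1}s_{\beta_2}x=s_{\beta_0}s_{\beta_1}x=s_{\beta_2}s_{\beta_0}x.
$$
Then $z_y=z_x+\beta_2^\vee r_2+\beta_1^\vee r$ for some $r\in S$. The other two congruences at $y$ give $r\equiv r_1+r_2$ modulo $\beta_0^\vee$ and $r\equiv r_0$ modulo $\beta_2^\vee$. So $z-z_x$ acts on the four coordinates by $(-tr_0,tr_1,tr_2,0)$, where $r_0\equiv r_1+r_2$ modulo $t$. This preserves $M$.

The module $M$ has the basis $(1,1,1,0)$, $(0,t,0,1)$, $(0,0,t,1)$, $(0,0,0,t)$, which is triangular for $\preceq_\Psi$. So $M$ is a $\Psi$-sheaf with free layers. After inverting $t$ it is a direct sum of objects of rank one. By Proposition \ref{prop-glue}, $M\in\bS_T$.

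Let $I=\{\succeq A\}$. By \eqref{eq-special}, $I$ contains $B_1,B_2,B_3$ but not $B_0$, and $Is$ contains $B_0$ but not $B_1,B_2,B_3$. Hence $M_{I^\sharp}=M$, and $m_0\in t^2T$ for all $m\in M_I+M_{Is}$. But $c\cdot(1,1,1,0)=(t,t,t,0)$. So $I$ is not liftable, and $\vartheta_sM$ is not a sheaf by Proposition \ref{prop-crit}.
\end{proof}

\section{Modular representations}\label{sec-rep}

We now construct the indecomposable projective objects of $\bS$ that belong to integral weights from representations. We deform the category of graded restricted modules, apply a Whittaker functor to its projective objects, and induce the result to the full structure algebra.

Let $k$ be algebraically closed of good characteristic $p>0$. Let $\fg=\fn^-\oplus\fh\oplus\fn$ be the Lie algebra of the simply connected group $G$, with Chevalley root vectors $e_\alpha,f_\alpha$ for $\alpha\in R^+$. Then $\fh=Y_k$ for $Y=\DZ R^\vee$. Let $T$ be the completion of $\Sym(\fh)$ at the origin and let $\DK$ be its field of fractions.

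The positive coroots are pairwise non-proportional in $\fh$. This is clear in type $A$, and otherwise it follows from the proof of Lemma \ref{lem-class}. Moreover, $R_v=R\cap\DQ R_v$ for $v\in\frac1pX$, because $\DZ R^\vee/\DZ R_v^\vee$ has no $p$-torsion for good $p$ \cite[I.4]{SS}.

\subsection{Deformed representations}
Let $\CU$ be the quotient of $U(\fg)$ by the central elements $e_\alpha^p$ for all $\alpha\in R^+$ and $f_\alpha^p$ for all \emph{non-simple} $\alpha\in R^+$. The image $\CU^-$ of $U(\fn^-)$ is free of finite rank over the polynomial ring in the $q_\alpha=f_\alpha^p$, $\alpha$ simple. For $\gamma\ge0$ let $q^\gamma$ be the monomial of weight $-p\gamma$ in these elements.

Let $D$ be the completion of $T$ at a prime ideal $\fp$, with residue field $K$. Let $\CC_D$ be the category of finitely generated $X$-graded $\CU\otimes D$-modules in which $h\in\fh$ acts on the weight space $M_\nu$ by the scalar $\nu(h)+h\in D$. For $\mu\in X$ let $\Delta_D(\mu)\cong\CU^-\otimes D$ be the Verma module of highest weight $\mu-\rho$. The baby Verma module $Z_K(\mu)$ is its quotient by the $q_\alpha$ and the maximal ideal of $D$. The heads $L_K(\mu)$ of the baby Verma modules are the simple objects of $\CC_D$. For $K=k$ these are the usual graded restricted modules, and we write $Z(\mu)$ and $L(\mu)$.

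An object that is graded free over $\CU^-\otimes D$ has a Verma flag, with the weights in any prescribed non-increasing order. The functor $M\mapsto M_\nu$ is represented by such an object, namely $\CU\otimes_{U(\fh)}D$. As weight spaces are finite over $D$, each $L_K(\mu)$ has a projective cover $Q_D(\mu)$. It is a summand of such a representing object, so it has a Verma flag as well. For $Q$ projective and $N$ with a Verma flag, $\Hom(Q,N)$ is free over $D$ and commutes with base change. We have
\begin{equation}\label{eq-BGG}
(Q_D(\lambda):\Delta_D(\mu))=[Z_K(\mu):L_K(\lambda)].
\end{equation}
Indeed, the functor $M\mapsto\Hom_D((M/\fn^-M)_{\mu-\rho},K)$ is represented by a coinduced module with the character of $Z_K(\mu)$.

We call $D$ \emph{small} if $\fp$ contains at most one positive coroot. If $p\nmid\lgl\mu,\alpha^\vee\rgl$, put $\alpha\uparrow\mu=\mu+n\alpha$, where $0<n<p$ and $p\mid n+\lgl\mu,\alpha^\vee\rgl$. The next lemma is essentially in \cite{AJS}. We recall the argument, which works for all $p$.

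\begin{lemma}\label{lem-AJS}
Let $D$ be small. If $\fp$ contains a positive coroot $\alpha^\vee$ and $p\nmid\lgl\mu,\alpha^\vee\rgl$, then there is an exact sequence
$$
0\to\Delta_D(\alpha\uparrow\mu)\to Q_D(\mu)\to\Delta_D(\mu)\to0.
$$
Otherwise $Q_D(\mu)=\Delta_D(\mu)$.
\end{lemma}
\begin{proof}
For each positive system there is a baby Verma module over $K$ with the character of $Z_K(\mu)$. Pass from $R^+$ to $-R^+$ by changing the sign of one root $\beta\in R^+$ at a time. At each step there is a map between the two modules, parabolically induced from $\mathfrak{sl}_2$. The highest weight for this $\mathfrak{sl}_2$ is $\lgl\mu,\beta^\vee\rgl-1+\beta^\vee\in K$. If $\beta^\vee\notin\fp$, it does not lie in the prime field, and the map is bijective. If $\beta^\vee\in\fp$, the image has character
$$
\ch Z_K(\mu)\cdot\frac{1-e^{-m\beta}}{1-e^{-p\beta}},\qquad 1\le m\le p,\quad m\equiv\lgl\mu,\beta^\vee\rgl\bmod p.
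$$
The last module is free of rank one over the restricted enveloping algebra of $\fn$, so its highest weight space generates a simple socle. Hence the image of the composition is $L_K(\mu)$. Comparing characters shows that $Z_K(\mu)$ is simple unless $\alpha^\vee\in\fp$ and $m<p$. In that case its composition factors are $L_K(\mu)$ and $L_K(\mu-m\alpha)$. Now use \eqref{eq-BGG}.
\end{proof}

\subsection{The Whittaker functor}
Let $\psi\colon\CU^-\to k$ be the character with $\psi(f_\alpha)=1$ for simple $\alpha$ and $\psi(f_\alpha)=0$ otherwise. Put
$$
\DV M=k_\psi\otimes_{\CU^-}M.
$$
This functor commutes with base change, is exact on modules with a Verma flag, and sends $\Delta_D(\mu)$ to $D$.

By Lemma \ref{lem-AJS}, a module $M$ with a Verma flag becomes a direct sum of Verma modules over the field of fractions. Over this field, $\Hom(\Delta(\mu),\Delta(\mu'))$ is spanned by $q^\gamma$ if $\mu'=\mu+p\gamma$ with $\gamma\ge0$, and it is zero otherwise. The functor $\DV$ sends $q^\gamma$ to $1$. So $\DV M$ becomes a direct sum of lines labelled by weights. For $I\subset X$ with $I+pR^+\subset I$, the sum of the lines with label in $I$ is independent of the decomposition. We call a linear map \emph{compatible} if it respects these subspaces. Over the field of fractions, $\DV$ identifies morphisms with compatible maps.

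We need the following theorem. Let $G$ be almost simple, simply connected and not of type $A$, with $p$ good, or let $G=GL_n$. Let $\chi\in\fg^*$ vanish on $\fh\oplus\fn$ and agree with $\psi$ on $\fn^-$. Then the baby Verma modules with the regular nilpotent $p$-character $\chi$ are simple. See \cite{FP} and \cite[Section 10]{J2}. It is also a special case of Premet's theorem \cite{P}.

\begin{proposition}\label{prop-ff}
Let $Q\in\CC_T$ be projective and let $N\in\CC_T$ have a Verma flag. Then $\DV\colon\Hom(Q,N)\to\Hom_T(\DV Q,\DV N)$ is split injective, and its image consists of all compatible maps. The same holds for direct summands of $Q\otimes_TD$ and $N\otimes_TD$.
\end{proposition}
\begin{proof}
For split injectivity it suffices to prove injectivity modulo the maximal ideal. Both sides are exact in $N$, so we must show that $\DV f\ne0$ for every non-zero $f\colon Q\to\Delta_T(\mu)\otimes_Tk$. Setting all $q_\alpha$ equal to $1$ turns the target into a baby Verma module $Z_\chi$ with $p$-character $\chi$. Each weight space embeds in $Z_\chi$, so the image of $Q$ in $Z_\chi$ is non-zero. By simplicity it is all of $Z_\chi$. In type $A$ we first extend the Verma module to $\mathfrak{gl}_n$; the diagonal matrices act by scalars on weight spaces, so the image of $f$ is a $\mathfrak{gl}_n$-submodule. Hence $\DV f$ is onto $\DV Z_\chi=k$.

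The image of $\Hom(Q,N)$ is thus a direct summand whose span over $\DK$ is the space of compatible maps. So it contains every compatible map. Split injectivity survives base change and passage to summands.
\end{proof}

\begin{lemma}\label{lem-rank2}
In the first case of Lemma \ref{lem-AJS},
$$
\DV Q_D(\mu)\cong\{(a,b)\in D^2\mid a\equiv b\bmod\alpha^\vee\},
$$
with coordinates labelled by $\mu$ and $\alpha\uparrow\mu$.
\end{lemma}
\begin{proof}
The two labels are not congruent modulo $p\DZ R$, so the two lines are canonical. In suitable coordinates $\DV Q_D(\mu)$ has a basis $(1,u)$, $(0,1)$ with $u$ in the field of fractions of $D$.

We use a Casimir operator. Normalize the invariant form so that $\ell_\beta=(\beta,\beta)/2$ is $1$ for short roots. For $\gamma\in\DZ R$ let $\gamma^*=(\cdot,\gamma)\in\DZ R^\vee$. Put $\Gamma=\sum_{\beta\in R^+}\ell_\beta f_\beta e_\beta$. For a root vector $y$ of weight $\beta$, the identity
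$$
[\Gamma,y]=-y\,(\beta^*+(\rho,\beta)+\ell_\beta)
$$
holds over $\DQ$ and hence over $\DZ$. So we obtain an endomorphism of $Q_D(\mu)$ by letting $\Gamma+\frac12(\gamma,\gamma)+(\mu,\gamma)+\gamma^*$ act on the space of weight $\mu-\rho+\gamma$, with $\gamma^*$ read as a scalar in $D$. It acts on the two Verma modules by $0$ and by $n\ell_\alpha\alpha^\vee$. As $n\ell_\alpha\ne0$ in $k$, we get $\alpha^\vee u\in D$.

By Proposition \ref{prop-ff}, a generator of $\Hom(Q_D(\mu),\Delta_D(\alpha\uparrow\mu))$ gives a surjection $\DV Q_D(\mu)\to D$ proportional to the second coordinate. So $D+Du$ is a principal fractional ideal. As $\alpha^\vee$ is irreducible in $D$, it equals $D$ or $(\alpha^\vee)^{-1}D$. In the first case the coordinate projections are compatible endomorphisms, and $Q_D(\mu)$ decomposes by Proposition \ref{prop-ff}. Hence $\alpha^\vee u$ is a unit, and the claim follows by rescaling the second coordinate.
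\end{proof}

\subsection{From projective modules to sheaves}
Fix $\lambda\in X$. Put $v=\lambda/p$ and $A=A_v$, and let $J$ be the type of $v$. For $B=wA$ with $w\in\hCW$ put $\lambda_B=p\,w(v)\in X$. Let $Q=Q_T(\lambda)$. By \eqref{eq-BGG} and the linkage principle \cite[II.9.15]{J1}, all Verma subquotients of $Q$ have the form $\Delta_T(\lambda_B)$.

The classes $\lambda_B+p\DZ R$ correspond to the orbits of $\lgl J\rgl$ in $\CV$. So $\CZ_T^J=\CZ_S^J\otimes_ST$ acts on $\DV Q\otimes_T\DK$, with $z$ acting by $z_{\pi(B)}$ on the lines labelled $\lambda_B$.

Let $D$ be small, and suppose that $\alpha^\vee\in\fp$. The reflection $s_\alpha$ fixes $\mu+p\DZ R$ exactly if $p\mid\lgl\mu,\alpha^\vee\rgl$. The algebra $\CZ_D^J$ has a direct factor $D$ for each fixed class, and a factor $\{a\equiv b\bmod\alpha^\vee\}$ for each pair of exchanged classes. If $\fp$ contains no coroot, it has a factor $D$ for each class. By Lemmas \ref{lem-AJS} and \ref{lem-rank2}, $\DV Q\otimes_TD$ is a direct sum of such factors. This applies to all primes $\fp$ of height one. As $\DV Q$ is free over $T$, it is therefore stable under $\CZ_T^J$. Define
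$$
P=\CZ_T\otimes_{\CZ_T^J}\DV Q.
$$
It is free over $T$ by Lemma \ref{lem-LH}. The space $e_x(P\otimes_T\DK)$ is identified with the sum of the lines labelled $\lambda_B$ for $B\in x$. We relabel these lines by the alcoves $B$. Intersecting with $P^\emptyset$ makes $P$ a separated filtered module.

For an alcove $B$, let $I^B$ be the stable set $\CA\setminus\{B-\gamma\mid\gamma\ge0\}$.

\begin{proposition}\label{prop-P}
\begin{enumerate}
\item $P$ lies in $\bS_T$, and $P_{[B]}$ is free of rank $[Z(\lambda_B):L(\lambda)]$. There is a flag for $P$ that ends with $A$.
\item For small $D$, morphisms out of $P\otimes_TD$ lift along quotient maps from sheaves to separated filtered modules.
\item $P/P_{I^B}$ is free over $T$ for every $B$.
\item $\End(P)$ is a local ring.
\end{enumerate}
\end{proposition}
\begin{proof}
(2) Suppose that $\alpha^\vee\in\fp$. By the description above, $P\otimes_TD$ is a direct sum of objects $\{a\equiv b\bmod\alpha^\vee\}$ with labels $B$ and $B'$, where $B'$ is the reflection of $B$ at the nearest $\alpha$-hyperplane above it. Such an object is a sheaf. It represents the functor $N\mapsto N_I$ for $I=\{B,B'\}+\DZ_{\ge0}R^+$, and this set is $\{\pm\alpha\}$-closed. If $\fp$ contains no coroot, the same holds with summands $D$ and $I=B+\DZ_{\ge0}R^+$. Now apply Lemma \ref{lem-quot}.

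(1) Filter $Q$ with subquotients $\Delta_T(\mu_i)^{n_i}$, where the $\mu_i$ are distinct and $\mu_i>\mu_j$ implies $i<j$. The last one is $\Delta_T(\lambda)$. By \eqref{eq-cone}, we obtain a flag for $P$ by listing $\CK_{\mu_1/p},\CK_{\mu_2/p},\dots$, each in non-increasing order. It ends with $A$. By Lemma \ref{lem-LH}, the induced filtration of $P$ has the subquotients $(\CZ_S(\mu_i/p)\otimes_ST)^{n_i}$. These are torsion free, so the filtration is part of the one given by the flag. By Lemma \ref{lem-basis}(2) the layer at $B\in\CK_{\mu_i/p}$ is free of rank $n_i$, which is given by \eqref{eq-BGG}.

We saw in (2) that $P\otimes_TD$ is a sheaf for small $D$. These rings include all completed local rings of $T^\alpha$, so $P\otimes_TT^\alpha$ is a sheaf. Proposition \ref{prop-glue} gives $P\in\bS_T$.

(3) The module $P/P_{I^B}$ is the quotient of $\DV Q$ by the common kernel of the compatible maps to $\DV\Delta_T(\lambda_B)$. These maps form a direct summand of the dual of $\DV Q$, by Proposition \ref{prop-ff}. So the quotient is free.

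(4) Take $z_1,\dots,z_m$ as in Lemma \ref{lem-LH}. A $\CZ_T$-linear endomorphism of $P$ is uniquely a sum $\sum z_i\otimes\phi_i$ with $\CZ_T^J$-linear $\phi_i$. On $e_x(P\otimes_T\DK)$ it acts by $\sum z_{i,x}\phi_i$. The matrix $(z_{i,x})$ is invertible over $\DK$ when $x$ runs through an orbit of $\lgl J\rgl$. So the endomorphism respects the filtration exactly if all $\phi_i$ are compatible. By Proposition \ref{prop-ff},
$$
\End(P)=\CZ_T\otimes_{\CZ_T^J}\End(Q).
$$
The ring $\CZ_T$ is local with residue field $k$, because the coordinates of any of its elements agree modulo the maximal ideal of $T$. The algebra $\End(P)$ is finite over $\CZ_T$, and $k\otimes_{\CZ_T}\End(P)$ is a quotient of the local ring $\End(Q)$. So $\End(P)$ is local.
\end{proof}

\subsection{The multiplicity formula}
Since $T$ is complete, the Krull--Schmidt theorem applies to $\CB_A$. The layer $(\CB_A)_{[A]}$ has rank one, so exactly one indecomposable summand $\CP(A)$ has a non-zero layer at $A$. It is the indecomposable projective object of $\bS_T$ that has the rank one sheaf at $A$ as a quotient, as considered in \cite{FL2}. It is defined in terms of $R$ and $k$ alone.

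\begin{theorem}\label{thm-char}
Let $p$ be good for $R$. Let $\lambda\in X$, and let $A$ be the smallest alcove with $\lambda/p$ in its closure. Then $P\cong\CP(A)$. In particular, for every alcove $B$,
$$
[Z(\lambda_B):L(\lambda)]=\rk_T\CP(A)_{[B]}.
$$
\end{theorem}
\begin{proof}
Take a flag for $\CB=\CB_A$ of length $n$ that ends with $A$. Put $N_j=\CB/\CB_{(j)}$, filtered by the remaining coordinates. Each $N_j$ is separated, and $\CB\to N_j$ is a quotient map because $\CB$ is a sheaf. The object $N_{n-1}$ is $T$ with label $A$, and it is generated by the image of $b_A$. By Proposition \ref{prop-P}(1), the projection of $P$ onto its last layer is a surjective morphism $\varepsilon\colon P\to N_{n-1}$.

We claim that each morphism $g\colon P\to N_j$ lifts to $N_{j-1}$. Let $B$ be the $j$-th alcove of the flag and $L=\CB_{[B]}$ the kernel of $N_{j-1}\to N_j$. The map $N_{j-1}^\emptyset\to N_j^\emptyset$ forgets coordinates, so it splits. Hence there is a lift $g'\colon P^\emptyset\to N_{j-1}^\emptyset$. Reducing modulo $N_{j-1}$ gives a map $\phi\colon P\to L^\emptyset/L$.

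Let $D$ be the completion of $T$ at $(\alpha^\vee)$. By Proposition \ref{prop-P}(2), $g\otimes D$ lifts to $\CB\otimes_TD$, and hence to a morphism $g_D$ into $N_{j-1}\otimes_TD$. The difference $g'-g_D$ takes values in $L^\emptyset\otimes_TD$ and respects the filtrations, so it vanishes on $P_{I^B}$. Thus $\phi(P_{I^B})$ vanishes over $D$. As $L$ is free, $L^\emptyset/L$ embeds in the product of its base changes to these rings. So $\phi$ factors through $P/P_{I^B}$. This module is free by Proposition \ref{prop-P}(3), so $\phi$ lifts to a $T$-linear map $\phi'\colon P/P_{I^B}\to L^\emptyset$. Any such map is $\CZ_T$-linear and respects the filtrations. Now $g'-\phi'$ maps $P$ into $N_{j-1}$, which proves the claim.

Hence $\varepsilon$ lifts to $g\colon P\to\CB$. As $P$ is a sheaf, there is $m\in P_{\{\succeq A\}}$ such that $\varepsilon(m)$ is the image of $b_A$. By Theorems \ref{thm-S} and \ref{thm-W} there is $f\colon\CB\to P$ with $f(b_A)=m$. Then $\varepsilon f$ is the projection $\CB\to N_{n-1}$, so $\varepsilon fg=\varepsilon$. As $\End(P)$ is local, $fg$ is invertible. So $P$ is an indecomposable summand of $\CB_A$ with $P_{[A]}\ne0$, and therefore $P\cong\CP(A)$. The formula follows from Proposition \ref{prop-P}(1).
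\end{proof}

By the linkage principle, $[Z(\mu):L(\lambda)]=0$ unless $\mu$ is one of the $\lambda_B$. So the theorem gives the whole unitriangular multiplicity matrix, and with it the characters of all $L(\lambda)$. These include the characters of the simple $G$-modules with restricted highest weight \cite[II.9.6]{J1}. Steinberg's tensor product theorem then gives all simple characters of $G$.

\end{document}
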